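\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\N}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ov}{\overline}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathsf U}
\newcommand{\E}{\mathsf E}
\newcommand{\B}{\mathsf B}
\newcommand{\ttD}{\mathtt D}
\newcommand{\ttt}{\mathsf t}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}

\title{Steady Streaming past an Oscillating Body,\\ Uniformly in the Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

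\begin{abstract}
We consider the Navier--Stokes flow around a body that translates with a $T$-periodic velocity of zero mean. We prove existence and uniqueness of a periodic flow under a smallness condition that is uniform in $T$. At high frequency it restricts only the streaming Reynolds number, so that the velocity of the body may be arbitrarily large. The far field is a Landau jet with an $O(|x|^{-2})$ remainder. For every body there are motions for which this jet does not vanish. As $T\to0$, the mean flow converges to the steady flow driven by Rayleigh's slip velocity.
\end{abstract}

\section{Introduction}
Let a rigid body $\mathscr B$ translate through an unbounded viscous liquid, with a velocity $\xi(t)$ that has period $T$ and mean zero. Take unit viscosity and a frame that follows $\mathscr B$, and let $\Omega$ be the region occupied by the liquid. We seek $T$-periodic solutions of
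\begin{equation}\label{NS}
\partial_tu+(u-\xi)\cdot\nabla u=\Delta u-\nabla p+b,\quad \Div u=0\ \ \text{in }\Omega\times\R,\qquad u=\xi\ \ \text{on }\partial\Omega\times\R,
\end{equation}
that vanish at infinity. The body force $b$ is $T$-periodic, and the case of main interest is $b=0$.

Weak solutions for data of any size were found by Galdi and Silvestre \cite{GS}. Galdi \cite{Ga} then obtained a unique regular solution decaying like $|x|^{-1}$, when $\|\xi\|_{W^{3,2}(0,T)}$ and $b$ lie below a threshold that depends on $T$. He showed that its oscillatory part is $O(|x|^{-2})$. He also showed that its mean agrees, up to $O(|x|^{-1-\alpha})$ with some $\alpha\in(0,1)$, with the solution of an auxiliary steady problem, which he identified with a Landau solution when $\xi\equiv0$. The existence theory has since been extended to more general rigid motions by Galdi \cite{Ga2} and Hishida \cite{H2}, and to oscillating boundaries by Eiter and Shibata \cite{ES}. Landau asymptotics are known for small steady flows (Korolev and \v Sver\'ak \cite{KS}, with the endpoint remainder due to Jia and \v Sver\'ak \cite{JS}) and for small periodic flows in a fixed domain (Kang, Miura and Tsai \cite{KMT}; see \cite{Ao} for critically decaying forces).

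The results on regular flows around a moving body all assume that its velocity is small. The classical theory of steady streaming \cite{Ra,Sch,LH,Ri1,Ri} concerns a different regime. There the frequency is high, the velocity is of order $T^{-1/2}$, and a Stokes layer of thickness $T^{1/2}$ drives a mean flow of order one. Asymptotic expansions for this regime are well developed (see \cite{Ri,IM}), and averaging theorems exist for rapidly oscillating volume forces \cite{Si}. We know of no proof, however, that a solution of \eqref{NS} follows these expansions. Nor does \cite{Ga} decide whether an oscillating body ever produces a nonzero $|x|^{-1}$ term.

This paper addresses these points. Set
\begin{equation}\label{kappa}
\delta:=\min\{1,\sqrt T\},\qquad \kappa:=\delta\big(\|\xi\|_\infty+\delta^2\|\xi'\|_\infty\big).
\end{equation}
For a given waveform, $\kappa$ is the Reynolds number based on the smaller of two lengths, the size of the body and the thickness of the Stokes layer. For $T<1$, $\kappa^2$ is, up to a constant, the streaming Reynolds number. In Theorem \ref{main} we prove existence and uniqueness when $\kappa$ and $b$ are below a constant \emph{that depends only on $\Omega$}. In particular, $|\xi|$ may be of order $T^{-1/2}$ as $T\to0$.

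Let $X$ be the primitive of $\xi$ with mean zero, so that $y=x+X(t)$ is the position in the laboratory frame. For $b$ of bounded support, Theorem \ref{far} gives
\[
u(x,t)=U^\beta(y)+\sigma(y)+\nabla^2\mathcal E(y)\,\mathsf d(t)+O(|y|^{-4}),\qquad \sigma(y)=O(|y|^{-2}).
\]
Here $U^\beta$ is the Landau solution associated with the mean force $\beta$ exerted on the liquid, and $\mathcal E=1/(4\pi|y|)$. Thus the oscillation seen in the laboratory is $O(|y|^{-3})$, a fact that needs no smallness at all (Lemma \ref{osc}). In Theorem \ref{nonzero} we show that \emph{every} body can be made to oscillate so that $\beta\ne0$. Both decay rates of \cite{Ga}, $|x|^{-1}$ and $|x|^{-2}$, are then attained. Finally, Theorem \ref{ray} proves Rayleigh's law of streaming, in its three-dimensional form, as $T\to0$.

The main difficulty lies at high frequency. After subtracting the potential flow and the Stokes layer, we are left with a perturbation whose Dirichlet norm may be as large as $\delta^{-1/2}$. It is coupled to a potential flow of size $\delta^{-1}$, and yet its mean has to be small in $L^{3,\infty}$. We write the coupling as a Lie bracket, which turns out to be an admissible test function, and integrate by parts in time (Proposition \ref{avg}). This is a rigorous form of the computation that yields the vortex force of Craik and Leibovich \cite{CL}. At low frequency we use the duality method of Yamazaki \cite{Y}, as Hishida does in \cite{H2}; existence in that range is essentially due to him.

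We do not treat large $\kappa$, for the reason explained in Remark \ref{last}.

Section 2 contains the linear tools and Section 3 the existence and uniqueness theorem. The far field is studied in Section 4, and the limit $T\to0$ in Section 5.

\section{The Linear Problem and the Stokes Layer}
Throughout, $\Omega\subset\R^3$ is an exterior domain with connected $C^\infty$ boundary, $\Omega_R=\Omega\cap B_R$, and $\jx=1+|x|$. The distance $d$ from $\partial\Omega$ is smooth on a collar $\{d\le d_0\}$, where we put $\nu=\nabla d$ and $\nabla_\tau=\nabla-\nu\partial_\nu$. Repeated indices $j$ are summed. The $L^2$ product is $(\cdot,\cdot)$, and
\[
(a\otimes c,\nabla\varphi)=(a\cdot\nabla\varphi,c),\qquad [a,c]=a\cdot\nabla c-c\cdot\nabla a .
\]
We write $\|\cdot\|_q$ and $\|\cdot\|_{q,r}$ for Lebesgue and Lorentz norms, and $\N{\cdot}_q$, $\N{\cdot}_{q,r}$ for their suprema in time. For $T$-periodic $f$, the time average is $\bar f$, and $f_\perp=f-\bar f$. Spaces such as $L^2(L^2)$ refer to one period. The Helmholtz projection is $P$ and the Stokes operator is $A$. Except in the far-field analysis of Section 4, constants $C,c>0$ depend only on $\Omega$ and on the exponents involved.

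Let $\D$ be the space of solenoidal $v\in L^6(\Omega)$ with $\nabla v\in L^2$ and zero trace. Solenoidal test fields are dense in it, and for $v\in\D$
\begin{equation}\label{ineq}
\begin{gathered}
\|v\|_{6,2}+\|v/d\|_2\le C\|\nabla v\|_2,\qquad \|v\|_4^2\le C\|v\|_{3,\infty}\|\nabla v\|_2,\qquad \|v\|_\infty\le C\|\nabla v\|_{3,1},\\
\|v\|_\infty^2\le C\|\nabla v\|_2\big(\|\nabla^2v\|_2+\|\nabla v\|_2\big).
\end{gathered}
\end{equation}
If $v\in\D$ and $(\nabla v,\nabla\varphi)=(g,\varphi)$ for all solenoidal test fields $\varphi$, then for a fixed large $R$ \cite[Chapters IV and V]{GaB}
\begin{equation}\label{stokes}
\|\nabla^2v\|_2\le C\big(\|g\|_2+\|\nabla v\|_{L^2(\Omega_R)}\big),\qquad \|v\|_{W^{2,3/2}(\Omega_R)}\le C\big(\|g\|_{3/2}+\|\nabla v\|_{L^{3/2}(\Omega_{2R})}\big).
\end{equation}

We quote the following estimates, which rest on \cite{H1}, from \cite[Propositions 3.2 and 3.3]{GH}.

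\begin{lemma}\label{his}
Let $\|\xi\|_\infty+\|\xi'\|_\infty\le1$, and let $\mathcal U(t,s)$ be the evolution operator of $\partial_tv=P(\Delta v+\xi\cdot\nabla v)$ with zero boundary values. With constants independent of $\xi$,
\begin{align}
\|\mathcal U(t,s)P\Div F\|_r&\le C(t-s)^{-\frac12-\frac32(\frac1q-\frac1r)}\|F\|_q,&&\tfrac32\le q<\infty,\quad q\le r\le\infty,\label{H1}\\
\int_{-\infty}^t\|\nabla\mathcal U(t,s)^*Pg\|_{r,1}\,ds&\le C\|g\|_{q,1},&&1<q<r\le3,\quad \tfrac1q-\tfrac1r=\tfrac13.\label{H2}
\end{align}
\end{lemma}

For $g\in L^2$ with bounded support, let $\mathcal Sg\in\D$ be the solution of the steady Stokes problem with force $g$. Set also
\[
\ttt(\varphi):=\sup_{0<s<d_0}\|\nabla\varphi\|_{L^2(\{d=s\})}.
\]

\begin{lemma}\label{dual}
The field $\varphi=\mathcal Sg$ satisfies
\[
\|\nabla\varphi\|_{3,1}+\ttt(\varphi)\le C\|g\|_{3/2,1},\qquad \|\nabla^2\varphi\|_2\le C\big(\|g\|_2+\|g\|_{3/2,1}\big).
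\]
\end{lemma}
\begin{proof}
We have $\varphi=\int_0^\infty e^{-sA}Pg\,ds$, with convergence in $\D$, so \eqref{H2} with $\xi=0$ bounds $\|\nabla\varphi\|_{3,1}$. The other bounds follow from \eqref{stokes} and the trace embedding of $W^{1,3/2}(\Omega_R)$ into $L^2(\{d=s\})$.
\end{proof}

In the rest of this section $T=\delta^2\le1$ and $\kappa\le1$, and we put $\U=\kappa/\delta$.

\begin{lemma}\label{per}
For $T$-periodic $f\in L^\infty(L^2)$, the problem $\partial_tw+Aw=Pf_\perp$ has a unique $T$-periodic solution with $\bar w=0$ and $\partial_tw,Aw\in L^2(L^2)$. It satisfies
\[
\delta^{-1/2}\N{w}_2+\delta^{1/2}\N{\nabla w}_2+\delta\N{w}_\infty\le C\delta^{3/2}\N{f}_2 .
\]
\end{lemma}
\begin{proof}
The first assertion follows by Fourier series in time. The solution is
\begin{equation}\label{k}
w(t)=\int_0^Tk(s,A)Pf(t-s)\,ds,\qquad k(s,\lambda)=\frac{e^{-s\lambda}}{1-e^{-T\lambda}}-\frac1{T\lambda},
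\end{equation}
and $(1+s\lambda)|k(s,\lambda)|\le C$ for $0<s<T$, $\lambda>0$. By the spectral theorem, \eqref{stokes} and \eqref{ineq}, the integrand, its gradient and its supremum are bounded, respectively, by $C\N f_2$ times $1$, $s^{-1/2}$ and $s^{-3/4}$, the first two in $L^2$. Integrate in $s$.
\end{proof}

We next build an approximate solution. Let $\Phi_j$ be the harmonic function in $\Omega$ that vanishes at infinity and has $\partial_\nu\Phi_j=\nu_j$ on $\partial\Omega$. Its flux is zero, so $\nabla^k\Phi_j=O(|x|^{-2-k})$. Put
\begin{equation}\label{h}
h_j=\nabla\Phi_j-e_j,\qquad h=\xi_jh_j,\qquad H=X_jh_j,\qquad u_S=\ov{H\cdot\nabla h}.
\end{equation}
The field $h$ is the potential flow relative to the body. It is solenoidal, irrotational and tangent to $\partial\Omega$. The field $u_S=-\frac12\ov{[h,H]}$ is its Stokes drift, and is also solenoidal and tangent to $\partial\Omega$. Since $|X|\le\kappa\delta$, we have $|u_S|+|\nabla u_S|\le C\kappa^2\jx^{-4}$, and hence
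\begin{equation}\label{drift}
\|[u_S,\varphi]\|_{3/2,1}\le C\kappa^2\min\{\|\nabla\varphi\|_{3,1},\|\nabla\varphi\|_2\},\qquad\varphi\in\D.
\end{equation}

Let $\xi_k$ be the Fourier coefficients of $\xi$. With $\omega_k=2\pi k/T$ and $\lambda_k=\sqrt{i\omega_k}$, $\operatorname{Re}\lambda_k>0$, set
\[
\theta(s,t)=\sum_{k\ne0}\xi_ke^{i\omega_kt-\lambda_ks},\qquad \Theta(s,t)=\int_s^\infty\theta(s',t)\,ds',\qquad\gamma(t)=\Theta(0,t).
\]
Both $\theta$ and $\Theta$ solve the heat equation in $s>0$, and $\theta(0,\cdot)=\xi$. The maximum principle for $s\le\delta$, and the series for $s\ge\delta$, give $|\theta|\le C\|\xi\|_\infty e^{-s/\delta}$. The same argument applies to $\partial_t\theta=\partial_s^2\theta$, with $\xi'$ in place of $\xi$. Integrating in $s$, we get
\begin{equation}\label{theta}
|\partial_s^i\Theta|\le C\U\delta^{1-i}e^{-s/\delta}\quad(0\le i\le3),\qquad |\gamma|+\delta^2|\gamma'|\le C\kappa .
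\end{equation}
Let $\chi(d)$ be a cut-off function equal to $1$ for $d\le d_0/2$ and to $0$ for $d\ge d_0$, and let $W_j=\chi\,h_j\times\nu$. Let $\Psi_j$ be the decaying harmonic function with $\partial_\nu\Psi_j=\nu\cdot\curl W_j$ on $\partial\Omega$; its flux is again zero. With $Y_j=\chi(\curl W_j-\nabla\Psi_j)\times\nu$, define
\[
\ell^b=\curl\big(\Theta_j(d,t)W_j-\gamma_j\,d\,e^{-2d/\delta}Y_j\big),\qquad \ell^p=-\gamma_j\nabla\Psi_j,\qquad \ell=\ell^b+\ell^p,\qquad Q=h+\ell .
\]
We denote by $\E$ the function $e^{-cd/\delta}1_{\{d<d_0\}}$, where $c$ may decrease from line to line.

\begin{lemma}\label{layer}
The fields $\ell$ and $Q$ are solenoidal and have time average zero, and $Q=0$ on $\partial\Omega$. Moreover,
\begin{equation}\label{Q}
|\ell^b|\le C\U\E,\qquad |\ell^p|\le C\kappa\jx^{-3},\qquad d\,|\ell|\le C\kappa,\qquad |Q|+|\ell|+d\,(|\nabla h|+|\nabla\ell|)\le C\U .
\end{equation}
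Up to a gradient, $\partial_t(\xi+Q)-\Delta Q+Q\cdot\nabla Q=r+N$, where
\[
r=(\partial_t-\Delta)\ell^b,\qquad N=Q\cdot\nabla\ell^b+\ell^b\cdot\nabla(h+\ell^p),
\]
and $\bar r=0$, $|r|\le C\U\delta^{-1}\E$, $|N|\le C\U^2\E$.
\end{lemma}
\begin{proof}
On $\partial\Omega$ we have $\nu\times W_j=h_j$ and $\nu\times Y_j=\curl W_j-\nabla\Psi_j$, because the right-hand sides are tangential. Hence $\ell^b=-h+\gamma_j\nabla\Psi_j$ there, that is, $Q=0$. From \eqref{theta},
\[
|\ell^b|+|\nabla_\tau\ell^b|+\delta|\partial_\nu\ell^b|\le C\U\E,\qquad |\ell^b\cdot\nu|\le C\kappa\E,
\]
and \eqref{Q} follows. The field $\xi+h+\ell^p$ is the gradient of a harmonic function, and $(h+\ell^p)\cdot\nabla(h+\ell^p)$ is a gradient. This gives the stated identity. In the collar $|Q\cdot\nu|\le C\U(d+\delta)$, which yields the bound on $N$. Finally,
\[
(\partial_t-\Delta)(\Theta_jW_j)=\theta_j\big((\Delta d)W_j+2\partial_\nu W_j\big)-\Theta_j\Delta W_j .
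\]
The curl of this expression is $O(\U\delta^{-1}\E)$. The term with $Y_j$ contributes $O\big((|\gamma'|+\delta^{-2}|\gamma|)\E\big)$ to $r$, which is of the same order.
\end{proof}

The next result controls the mean Reynolds stress due to the large field $h$.

\begin{proposition}\label{avg}
Let $z\in\D$, and let $f=f'-h\cdot\nabla z-z\cdot\nabla h\in L^\infty(L^2)$ be $T$-periodic. Suppose that $|(f'(t),\psi)|\le M\|\nabla\psi\|_2$ for all $\psi\in\D\cap L^2$ and almost all $t$. Let $w$ be given by Lemma \ref{per}. Then, for every $\varphi\in\D$ with $\nabla^2\varphi\in L^2$,
\[
\Big|\ov{(h\otimes w+w\otimes h,\nabla\varphi)}-(z,[u_S,\varphi])\Big|\le C\kappa\delta\,\big(M+\N{\nabla w}_2\big)\big(\|\nabla^2\varphi\|_2+\|\nabla\varphi\|_{3,1}\big).
\]
\end{proposition}
\begin{proof}
Since $\nabla h$ is symmetric and $(w,\nabla(h\cdot\varphi))=0$,
\begin{equation}\label{br}
(h\otimes w+w\otimes h,\nabla\varphi)=(w,[h,\varphi]).
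\end{equation}
Let $\psi=[H,\varphi]=\curl(\varphi\times H)$. This field is solenoidal. It vanishes on $\partial\Omega$, because $\varphi$ does and $H$ is tangential. Thus $\psi(t)\in\D\cap L^2$. Furthermore $\bar\psi=0$, $\partial_t\psi=[h,\varphi]$, and by \eqref{ineq}
\[
\N{\nabla\psi}_2\le C\kappa\delta\big(\|\nabla^2\varphi\|_2+\|\nabla\varphi\|_{3,1}\big).
\]
Testing the equation for $w$ with $\psi$, we obtain
\[
\ov{(w,[h,\varphi])}=\ov{(\nabla w,\nabla\psi)}-\ov{(f',\psi)}+\ov{(h\cdot\nabla z+z\cdot\nabla h,\psi)} .
\]
It remains to show that the last term equals $(z,[u_S,\varphi])$. Both expressions are continuous in $z\in\D$, so we may take $z$ to be a test field. By the computation giving \eqref{br}, the term is then $-(z,\ov{[h,[H,\varphi]]})$. The derivative $\partial_t[H,[H,\varphi]]$ has mean zero, whence $\ov{[h,[H,\varphi]]}=-\ov{[H,[h,\varphi]]}$. The Jacobi identity now gives
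\[
\ov{[h,[H,\varphi]]}=\tfrac12\big[\,\ov{[h,H]},\varphi\big]=-[u_S,\varphi].\qedhere
\]
\end{proof}

\section{Unique Solvability, Uniformly in the Period}
We call a $T$-periodic solution $(u,p)$ of \eqref{NS} \emph{regular} if
\[
u\in L^\infty(L^{3,\infty}\cap L^\infty),\qquad \partial_tu,\ \nabla u,\ \nabla^2u,\ \nabla p\in L^2(L^2).
\]
The solutions of \cite{Ga} are regular in this sense. We assume that $\xi$ is Lipschitz and $T$-periodic with $\bar\xi=0$, and that $b=\Div\B$ with $\B$ also $T$-periodic. With $\kappa$ as in \eqref{kappa}, put
\[
\ttD:=\kappa+\N{\jx^2\B}_\infty+\N b_2 .
\]
For $T<1$ let $a=\xi+Q$. For $T\ge1$ let $a=\frac12\curl(\chi_0\,\xi\times x)$, where $\chi_0\in C_0^\infty(\R^3)$ equals $1$ near $\mathscr B$. In both cases $a=\xi$ on $\partial\Omega$ and $a=O(|x|^{-3})$.

\begin{theorem}\label{main}
There are $\varepsilon_0,C>0$, depending only on $\Omega$, with the following property. For every $T>0$ and all data with $\ttD\le\varepsilon_0$, problem \eqref{NS} has a regular solution such that
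\begin{equation}\label{est}
\delta\,\N u_\infty+\N{u-a}_{3,\infty}\le C\,\ttD .
\end{equation}
It is the only regular solution with $\N u_\infty\le1/\delta$. If $\kappa\le\varepsilon_0\delta$, in particular if $T\ge1$, it is the only regular solution.
\end{theorem}
\begin{proof}
\emph{Existence for $T<1$.} By Lemma \ref{layer}, $v=u-a$ has to vanish on $\partial\Omega$ and solve
\[
\partial_tv-\Delta v+\nabla\pi=f:=b-r-N-Q\cdot\nabla v-v\cdot\nabla Q-v\cdot\nabla v .
\]
Let $\mathscr X$ be the Banach space of $T$-periodic $v\in L^\infty(\D)$ with finite norm
\[
\|v\|_{\mathscr X}=\|\bar v\|_{3,\infty}+\delta^{-1/2}\N{v_\perp}_2+\delta^{1/2}\N{\nabla v}_2+\delta\N v_\infty .
\]
Interpolating $v_\perp$ between $L^2$ and $L^6$, and using \eqref{ineq}, we find
\begin{equation}\label{interp}
\N v_{3,\infty}\le C\|v\|_{\mathscr X},\qquad \N{v\otimes v}_2\le C\delta^{-1/2}\|v\|_{\mathscr X}^2 .
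\end{equation}
Given $v\in\mathscr X$, let $w$ be the solution of Lemma \ref{per} for this $f$. Then let $m\in\D$ solve $(\nabla m,\nabla\varphi)=\Lambda(\varphi)$ for all $\varphi\in\D$, where
\begin{equation}\label{Lam}
\Lambda(\varphi)=-(\bar\B,\nabla\varphi)-(\bar N,\varphi)+\ov{(v\otimes v+\ell\otimes v_\perp+v_\perp\otimes\ell,\nabla\varphi)}+\ov{(h\otimes w+w\otimes h,\nabla\varphi)} .
\end{equation}
Note that the last term contains the new field $w$. Put $\mathcal M(v)=m+w$. At a fixed point $w=v_\perp$, and since $\bar r=\bar h=\bar\ell=0$, the functional $\Lambda$ is given by $\bar f$. So fixed points are solutions. We claim that
\begin{equation}\label{claim}
\|\mathcal M(v)\|_{\mathscr X}\le CK,\qquad K:=\ttD+\kappa\|v\|_{\mathscr X}+\|v\|_{\mathscr X}^2 .
\end{equation}

We have $\|\E\|_2\le C\delta^{1/2}$ and $\|d\,\E\|_2\le C\delta^{3/2}$. Lemma \ref{layer} and Hardy's inequality then give $\N f_2\le C\delta^{-3/2}K$, so that $\|w\|_{\mathscr X}\le CK$ by Lemma \ref{per}. In the same way, $\Lambda$ is represented by a function of $L^2$ norm at most $C\delta^{-3/2}K$. Moreover, by \eqref{interp}, \eqref{Q} and Hardy's inequality,
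\begin{equation}\label{Hm1}
\N{\B}_2+\N{d\,r}_2+\N{d\,N}_2+\N{v\otimes v}_2+\U\N{v_\perp}_2+\U\N w_2+\N{\ell\otimes\bar v}_2\le C\delta^{-1/2}K .
\end{equation}
Thus $|\Lambda(\varphi)|\le C\delta^{-1/2}K\|\nabla\varphi\|_2$. By \eqref{stokes} and \eqref{ineq},
\begin{equation}\label{m}
\delta^{1/2}\|\nabla m\|_2+\delta\|m\|_\infty\le CK .
\end{equation}

To bound $\|m\|_{3,\infty}$ we show that, for $\varphi\in\D$ with $\nabla^2\varphi\in L^2$,
\begin{equation}\label{key}
|\Lambda(\varphi)|\le CK\big(\|\nabla\varphi\|_{3,1}+\ttt(\varphi)+\delta^{1/2}\|\nabla^2\varphi\|_2\big).
\end{equation}
The tensors $\B$, $v\otimes v$ and $\ell^p\otimes v_\perp$ are bounded by $CK$ in $L^{3/2,\infty}$. For the layer terms, we have
\[
\int_\Omega\E|\varphi|\le C\delta^2\ttt(\varphi),\qquad \|\E\nabla\varphi\|_2\le C\delta^{1/2}\ttt(\varphi).
\]
Hence $|(\bar N,\varphi)|\le C\kappa^2\ttt(\varphi)$, and the terms with $\ell^b$ are at most
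\[
C\U\delta^{1/2}\N{v_\perp}_2\,\ttt(\varphi)\le C\kappa\|v\|_{\mathscr X}\ttt(\varphi).
\]
For the last term of \eqref{Lam} we use Proposition \ref{avg} with $z=\bar v$ and
\[
f'=b-r-N-\Div\big(Q\otimes v_\perp+v_\perp\otimes Q+\ell\otimes\bar v+\bar v\otimes\ell+v\otimes v\big).
\]
By \eqref{Hm1} we may take $M=C\delta^{-1/2}K$. Therefore
\begin{equation}\label{CL}
\Big|\ov{(h\otimes w+w\otimes h,\nabla\varphi)}-(\bar v,[u_S,\varphi])\Big|\le C\kappa K\delta^{1/2}\big(\|\nabla^2\varphi\|_2+\|\nabla\varphi\|_{3,1}\big).
\end{equation}
Together with \eqref{drift}, this proves \eqref{key}.

Now let $\Sigma\subset\Omega$ be bounded and measurable. If $|\Sigma|\le\delta^3$, then \eqref{m} gives
\[
\int_\Sigma|m|\le\|m\|_6|\Sigma|^{5/6}\le CK|\Sigma|^{2/3}.
\]
If $|\Sigma|>\delta^3$, take $g=1_\Sigma\,m/|m|$, with $g=0$ where $m=0$. By \eqref{key} and Lemma \ref{dual},
\[
\int_\Sigma|m|=\Lambda(\mathcal Sg)\le CK\big(|\Sigma|^{2/3}+\delta^{1/2}|\Sigma|^{1/2}\big)\le CK|\Sigma|^{2/3}.
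\]
So $\|m\|_{3,\infty}\le CK$, and \eqref{claim} is proved.

The map $\mathcal M$ is the sum of a constant, a linear and a quadratic part. The same estimates therefore give
\[
\|\mathcal M(v_1)-\mathcal M(v_2)\|_{\mathscr X}\le C\big(\kappa+\|v_1\|_{\mathscr X}+\|v_2\|_{\mathscr X}\big)\|v_1-v_2\|_{\mathscr X}.
\]
For small $\varepsilon_0$ there is thus a fixed point with $\|v\|_{\mathscr X}\le C\ttD$. The solution $u=a+v$ satisfies \eqref{est}, and it is regular by Lemma \ref{per}, \eqref{stokes} and \eqref{theta}.

\smallskip
\emph{Existence for $T\ge1$.} This part does not use $\bar\xi=0$. Extend $f_0=-\partial_ta+\Delta a+(\xi-a)\cdot\nabla a$ by zero, and let $F_0=-\nabla\mathcal E*f_0$. Then $\Div F_0=f_0$ and $|F_0|\le C\kappa\jx^{-2}$. We solve
\begin{equation}\label{mild}
v(t)=\int_{-\infty}^t\mathcal U(t,s)P\Div F(s)\,ds,\qquad F=\B+F_0-a\otimes v-v\otimes a-v\otimes v,
\end{equation}
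among $T$-periodic solenoidal fields, with the norm $\N v_{3,\infty}+\N v_\infty$. By \eqref{H2} with $q=3/2$ and duality, the integral is bounded in $L^{3,\infty}$ by $C\N F_{3/2,\infty}$. By \eqref{H1}, with $q=6$ for $t-s<1$ and $q=2$ for $t-s>1$, it is bounded in $L^\infty$ by $C(\N F_6+\N F_2)$. The contraction principle gives a solution with $\N v_{3,\infty}+\N v_\infty\le C\ttD$.

To see that it is regular, let $v^0$ be the integral in \eqref{mild} taken over $(0,t)$. This is the energy solution of a linear problem with zero initial value, so $\int_0^t\|\nabla v^0\|_2^2\le t\N F_2^2$. By \eqref{H1} and periodicity, $v^0(\cdot+nT)\to v$ uniformly on $\Omega\times(0,T)$ as $n\to\infty$. A subsequence of these translates is bounded in $L^2(\D)$. Hence $v\in L^2(\D)$ and $\ov{\|\nabla v\|_2^2}\le C\ttD^2$. It follows that $\Div F\in L^2(L^2)$. The second energy inequality then gives $\int_0^{nT}(\|\partial_tv^0\|_2^2+\|Av^0\|_2^2)=O(n)$, and the same argument yields $\partial_tv,\nabla^2v\in L^2(L^2)$.

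\smallskip
\emph{Uniqueness.} Let $u'$ be a regular solution, put $z=u'-u\in L^2(\D)$, and write $\|f\|_\sharp^2=\ov{\|f\|_2^2}$. Then
\begin{equation}\label{diff}
\partial_tz-\Delta z+\nabla\pi=\xi\cdot\nabla z-\Div(u'\otimes z+z\otimes u).
\end{equation}
Here $u,u',z\in L^\infty(L^4)$, and $z_\perp\in L^2(L^2)$ because $\partial_tz\in L^2(L^2)$. Test \eqref{diff} with $z_\perp$, test its time average with $\bar z$, and add. The terms containing $\xi$ give
\[
\ov{(\xi\cdot\nabla z,z_\perp)}-\ov{(z_\perp,\xi\cdot\nabla\bar z)}=0,
\]
and $(u'\otimes z,\nabla z)=0$. Therefore
\begin{equation}\label{en}
\|\nabla z\|_\sharp^2=\ov{(z\otimes u,\nabla z)} .
\end{equation}
If $\kappa\le\varepsilon_0\delta$, then $\N u_{3,\infty}\le C\varepsilon_0$. By \eqref{ineq} the right side is at most $C\varepsilon_0\|\nabla z\|_\sharp^2$, and $z=0$.

Suppose instead that $T<1$ and $\N{u'}_\infty\le1/\delta$. Test \eqref{diff} with the primitive $Z$ of $z_\perp$ that has mean zero. Using \eqref{Q}, \eqref{ineq} and \eqref{est}, we get
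\begin{align*}
\|z_\perp\|_\sharp^2&=\ov{(\nabla z-z\otimes v,\nabla Z)}+\ov{((u'-\xi)\cdot\nabla z+z\cdot\nabla Q,Z)}\\
&\le C\delta^2\|\nabla z\|_\sharp^2+C\delta\|\nabla z\|_\sharp\|z_\perp\|_\sharp .
\end{align*}
Thus $\|z_\perp\|_\sharp\le C\delta\|\nabla z\|_\sharp$. Now insert $u=(\xi+h)+\ell+v$ in \eqref{en}. The fields $\ell$ and $v$ contribute at most $C\ttD\|\nabla z\|_\sharp^2$, since $d|\ell|+\N v_{3,\infty}\le C\ttD$. The field $\xi+h$ contributes $-\ov{(z\cdot\nabla h,z)}$. In this expression the term quadratic in $\bar z$ vanishes, because $\bar h=0$. The rest is at most $C\U\|z_\perp\|_\sharp\|\nabla z\|_\sharp\le C\kappa\|\nabla z\|_\sharp^2$. Again $z=0$.
\end{proof}

\section{The Far Field and the Strength of the Streaming}
In this section the constants implied by $O(\cdot)$ may depend on $T$ and on the solution, but not on $t$. We pass to the laboratory frame by setting $\tilde u(y,t)=u(y-X(t),t)$, and define $\tilde\B$ likewise. Outside a large ball, $\tilde u$ is a $T$-periodic solution of the usual Navier--Stokes equations with force $\Div\tilde\B$. We now write $m$ for the time average of $\tilde u$, and $w=\tilde u-m$.

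\begin{lemma}\label{osc}
Let $u$ be a regular solution for data with $\ttD<\infty$, of any size. Then $w=O(|y|^{-2})$. If $b$ has bounded support, then $w=O(|y|^{-3})$. If in addition $m=O(|y|^{-1})$, then there is a bounded $T$-periodic vector $\mathsf d(t)$ of mean zero such that
\begin{equation}\label{dip}
w=\nabla^2\mathcal E(y)\,\mathsf d(t)+O(|y|^{-4}).
\end{equation}
\end{lemma}
\begin{proof}
The flux of $\tilde u$ through large spheres is zero. A cut-off and Bogovskii's operator therefore produce a solenoidal field $z$ in $\R^3$, in the same regularity class, which equals $\tilde u$ for large $|y|$ and solves
\[
\partial_tz-\Delta z+\nabla q=g+\Div(G-z\otimes z).
\]
Here $g\in L^2(L^2)$ has bounded support and $|G|\le C\jy^{-2}$. If $b$ has bounded support we may take $G=0$. We keep the notation $m=\bar z$, $w=z_\perp$. Then
\begin{equation}\label{rep}
w=\Gamma*g+\nabla\Gamma*(G-z\otimes z)_\perp ,
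\end{equation}
where the convolution is over $\R^3\times(0,T)$, and $\Gamma$ has the symbol $k(t,|\eta|^2)(I-\eta\otimes\eta/|\eta|^2)$, with $k$ as in \eqref{k}.

We need two properties of $\Gamma$ (compare \cite{EK}). First, $k(t,0)=\frac12-\frac tT$. If $k(t,|\eta|^2)$ is replaced by $k(t,|\eta|^2)-k(t,0)$, the symbol becomes smooth and of order zero, uniformly in $t$. Hence, for $|y|\ge1$,
\begin{equation}\label{Gam}
\Gamma(y,t)-\big(\tfrac12-\tfrac tT\big)\nabla^2\mathcal E(y)\ \text{ and its gradient decay faster than any power of }|y| .
\end{equation}
Second, $k(t,|\eta|^2)-e^{-t|\eta|^2}$ is a symbol of order $-2$, and the gradient of the nonstationary Stokes kernel is bounded by $C(|y|+\sqrt t)^{-4}$. Together with \eqref{Gam} this gives
\[
\int_0^T|\nabla\Gamma(y,t)|\,dt\le\mathcal K(y):=C|y|^{-2}\jy^{-2}.
\]
Note that $\mathcal K\in L^1$ and $\mathcal K*\jy^{-\alpha}\le C\jy^{-\alpha}$ for $\alpha=2,3,4$.

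Let $\mathsf w(y)=\sup_t|w(y,t)|$ and $\rho=|m|+\mathsf w$. These functions are bounded. We have $m\to0$ at infinity, because $m\in L^6$ and $\nabla m\in W^{1,2}$. Also $\mathsf w\to0$, by \eqref{rep}, because $\nabla\Gamma\in L^1$ and $G-z\otimes z$ is bounded and square integrable. Since $|(z\otimes z)_\perp|\le C\rho\mathsf w$,
\[
\mathsf w\le C\jy^{-\alpha}+C\,\mathcal K*(\rho\mathsf w),
\]
with $\alpha=2$ in general and $\alpha=3$ if $G=0$. For $\epsilon>0$ let $M_\epsilon=\sup\mathsf w/(\jy^{-\alpha}+\epsilon)<\infty$. Splitting $\rho\mathsf w$ at $|y|=R$, we get
\[
M_\epsilon\le C_R+CM_\epsilon\sup_{|y|>R}\rho ,
\]
with constants independent of $\epsilon$. Take $R$ large and let $\epsilon\to0$. This proves the first two assertions.

If $G=0$ and $m=O(|y|^{-1})$, then $\rho\mathsf w=O(|y|^{-4})$, so the last term of \eqref{rep} is $O(|y|^{-4})$. By \eqref{Gam}, we obtain \eqref{dip} with $\mathsf d(t)=\int_0^T(\frac12-\frac sT)\int_{\R^3}g(y,t-s)\,dy\,ds$.
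\end{proof}

The Landau solution $U^\beta$ is smooth away from the origin, is homogeneous of degree $-1$, and solves $-\Delta U+\Div(U\otimes U)+\nabla\Pi=\beta\delta_0$, $\Div U=0$, where $\delta_0$ is the Dirac mass. We use the following part of \cite[Theorem 1.1]{JS}.
\begin{quote}
(JS) There is $\epsilon_*>0$ such that every smooth solution $V$ of the unforced steady Navier--Stokes equations in $|y|>1$, with zero flux and $|V|\le\epsilon_*/|y|$, satisfies $V=U^{\beta'}+O(|y|^{-2})$ for some $\beta'\in\R^3$.
\end{quote}
Let $\mathsf T(u,p)=-pI+\nabla u+(\nabla u)^\top$, and let $n=-\nu$ be the outer normal of $\Omega$.

\begin{theorem}\label{far}
If $\varepsilon_0=\varepsilon_0(\Omega)$ is small enough, the solution of Theorem \ref{main} satisfies
\[
\limsup_{|x|\to\infty}\ \sup_t|x|\,|u(x,t)|\le C(\Omega)\,\ttD .
\]
Suppose further that $b$ has bounded support, and let
\[
\beta=\int_{\partial\Omega}\mathsf T(\bar u,\bar p)\,n+\int_\Omega\bar b .
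\]
Then, with $y=x+X(t)$,
\begin{equation}\label{exp}
u(x,t)=U^\beta(y)+\sigma(y)+\nabla^2\mathcal E(y)\,\mathsf d(t)+O(|y|^{-4}).
\end{equation}
For $k=0,1,2$ we have $\nabla^k\sigma=O(|y|^{-2-k})$ and $\nabla^ku=O(|x|^{-1-k})$. In the frame of the body,
\begin{equation}\label{body}
\bar u=U^\beta+O(|x|^{-2}),\qquad u-\bar u=X(t)\cdot\nabla U^\beta(x)+O(|x|^{-3}).
\end{equation}
\end{theorem}
\begin{proof}
For large $|y|$ the mean $m$ solves
\begin{equation}\label{mean}
-\Delta m+\nabla q=\Div(F-m\otimes m),\qquad F=\ov{\tilde\B}-\ov{w\otimes w}.
\end{equation}
For $|y_1|=2R$, consider $m_R=Rm(y_1+R\,\cdot)$ and $F_R=R^2F(y_1+R\,\cdot)$ on $B_1$. By \eqref{est} and Lemma \ref{osc},
\[
\epsilon:=\|m_R\|_{3,\infty}+\|F_R\|_\infty\le C(\Omega)\ttD+o(1)\quad\text{as }R\to\infty .
\]
The interior estimate for the Stokes system \cite{ST} and Morrey's inequality give, on any ball $B_s(y)\subset B_1$,
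\[
|m_R(y)|\le Cs^{1/2}\|F_R-m_R\otimes m_R\|_{L^6(B_s(y))}+Cs^{-3}\|m_R\|_{L^1(B_s(y))},
\]
with an absolute constant. Let $y$ maximize $(1-|y|)|m_R(y)|$, and put $\mu=|m_R(y)|$ and $s=\min\{(1-|y|)/2,1/\mu\}$. On $B_s(y)$ we have $|m_R|\le2\mu$, and therefore $\|m_R\|_{L^{12}(B_s(y))}^2\le C\epsilon^{1/2}\mu^{3/2}$. It follows that
\[
s\mu\le C\epsilon^{1/2}(s\mu)^{3/2}+C\epsilon .
\]
Since $s\mu\le1$, for small $\epsilon$ we get $s\mu\le C\epsilon<1$. So $s=(1-|y|)/2$ and $|m_R(0)|\le C\epsilon$. With Lemma \ref{osc}, this proves the first assertion.

Let $b$ have bounded support. Then \eqref{dip} holds, and in \eqref{mean} we may take $F=-\ov{w\otimes w}=O(|y|^{-6})$. After a dilation we may assume that \eqref{mean} holds in $|y|>1$, with $|m|\le\epsilon/|y|$ and $|F|\le\epsilon^2|y|^{-6}$, where now $\epsilon=C(\Omega)\varepsilon_0$. We remove $F$ as follows. Let $\mathsf G$ be the steady Stokes fundamental tensor, and set
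\[
(\mathcal JG)_i(y)=\int_{|y'|>1}\big(\partial_l\mathsf G_{ij}(y-y')-\partial_l\mathsf G_{ij}(y)\big)G_{lj}(y')\,dy' ,
\]
with summation over $l$ and $j$. In $|y|>1$ this field solves the Stokes system with force $\Div G$. If $|G|\le|y|^{-7/2}$, then $|\mathcal JG|\le C|y|^{-5/2}$, because the integral of the majorant over $\R^3$ converges and is homogeneous. By contraction, the equation
\[
m_1=\mathcal J(F-m\otimes m_1-m_1\otimes m+m_1\otimes m_1)
\]
has a solution with $|m_1|\le\epsilon|y|^{-5/2}$. The field $m-m_1$ is a bounded, hence smooth, solution of the unforced equations. It has zero flux and is at most $2\epsilon/|y|$. By (JS), and on undoing the dilation, $\sigma:=m-U^{\beta'}=O(|y|^{-2})$ for some $\beta'$.

To identify $\beta'$, take a solenoidal $\varphi\in C_0^\infty(\R^3)$ equal to a constant vector $e$ on $B_1$, and let $\varphi_R=\varphi(\cdot/R)$. Multiply \eqref{NS} by $\varphi_R(x+X(t))$, integrate over $\Omega$ and average in time. For large $R$ this gives
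\[
\beta\cdot e=-\ov{(\tilde u,\Delta\varphi_R)}-\ov{(\tilde u\otimes\tilde u,\nabla\varphi_R)} .
\]
The right side equals $\beta'\cdot e+O(R^{-1})$. Hence $\beta'=\beta$, and \eqref{exp} follows.

By Serrin's interior regularity theorem \cite{Se}, every spatial derivative of $\tilde u$ is bounded for large $|y|$. Interpolating on unit balls between these bounds and \eqref{dip}, we get $\nabla^kw=O(|y|^{-3})$ for all $k$. Thus $\nabla^kF=O(|y|^{-6})$. The field $\sigma$ solves the Stokes system with force $\Div(F-U^\beta\otimes\sigma-\sigma\otimes U^\beta-\sigma\otimes\sigma)$. Interior estimates for the bounded fields $R^2\sigma(R\,\cdot)$ on a fixed annulus give $\nabla^k\sigma=O(|y|^{-2-k})$ for $k\le2$. The bounds on $\nabla^ku$ follow. Finally, \eqref{body} is the Taylor expansion of \eqref{exp} in $X(t)$.
\end{proof}

\begin{remark}
The preprint \cite{JS} is needed only for the endpoint exponent. If \cite{KS} is used instead, the same proof gives $\sigma=O(|y|^{-\alpha})$ for any fixed $\alpha<2$, with $\varepsilon_0$ depending on $\alpha$. The last remainder in \eqref{body} then becomes $O(|x|^{-1-\alpha})$.
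\end{remark}

We now show that the leading term is really present. The proof depends on the uniformity of Theorem \ref{main} as $T\to\infty$. (For the related question of self-propulsion by oscillations, see \cite{GMR}.)

\begin{theorem}\label{nonzero}
Let $b=0$, and let $\varepsilon_0=\varepsilon_0(\Omega)$ be small enough. For every unit vector $e$ there are periodic motions $\xi$ parallel to $e$, with $\bar\xi=0$ and with $\kappa$ as small as we please, such that $\beta\cdot e>0$. For these motions $|x|\,|\bar u|$ and $|x|^2\sup_t|u-\bar u|$ are bounded, and neither tends to zero at infinity.
\end{theorem}
\begin{proof}
Fix a solenoidal $\varphi\in C_0^\infty(\R^3)$ equal to $e$ near $\mathscr B$. Testing \eqref{NS} with $\varphi$ gives
\begin{equation}\label{force}
\beta\cdot e=\ov{\mathcal F(u,\xi)},\qquad \mathcal F(u,\xi):=-(u,\Delta\varphi)-((u-\xi)\cdot\nabla\varphi,u).
\end{equation}
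For constant $\xi=\lambda e$ with $0<|\lambda|\le\varepsilon_0$, the fixed point of \eqref{mild} does not depend on time. It gives a steady solution $u^\lambda$ with $\|u^\lambda\|_\infty+\|\nabla u^\lambda\|_2\le C|\lambda|$. Its drag is $D(\lambda)=\mathcal F(u^\lambda,\lambda e)$. Steady solutions with finite Dirichlet integral past a translating body obey the energy equation \cite[Section X.7]{GaB}, which here reads $\lambda D(\lambda)=\|\nabla u^\lambda\|_2^2$.

Let $z$ be the decaying Stokes flow with $z=e$ on $\partial\Omega$, and let $D_0=\|\nabla z\|_2^2>0$. As $\lambda\to0$, $u^\lambda/\lambda$ converges weakly to $z$. Hence $D(\lambda)/\lambda\to-(z,\Delta\varphi)=D_0$. On the other hand, $u^\lambda-\lambda z\in\D$, so that
\[
\lambda D(\lambda)=\lambda^2D_0+\|\nabla(u^\lambda-\lambda z)\|_2^2 .
\]
The last term is positive. Otherwise $\omega=\curl z$, which is harmonic, would satisfy $e\cdot\nabla\omega=[z,\omega]=O(|x|^{-4})$. But $\omega=\beta_0\times x/(4\pi|x|^3)+O(|x|^{-3})$ with $\beta_0\cdot e=D_0$, and this expansion may be differentiated. The derivative of its leading term along $e$ is nonzero and homogeneous of degree $-3$, a contradiction. Given any $\lambda\in(0,\varepsilon_0/3]$, we can therefore choose $\mu\in(0,\lambda)$ such that
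\begin{equation}\label{gap}
D(\lambda)/\lambda+D(-\mu)/\mu>0 .
\end{equation}

Next we show that the flow relaxes to $u^{\lambda'}$ during long intervals on which $\xi=\lambda'e$. Let $\rho(\tau)$ be the supremum of $\|u(t)-u^{\lambda'}\|_{6,\infty}$ over all motions with $T\ge1$ and $\kappa\le\varepsilon_0$, and all $t$ and $\lambda'\ne0$, such that $\xi=\lambda'e$ on $[t-\tau,t]$. The function $\rho$ is bounded and nonincreasing. Suppose that $\xi=\lambda'e$ on $[t-2\tau,t]$, and subtract the equations \eqref{mild} for the two flows. For $s\in(t-\tau,t)$ the evolution operators agree, and the two tensors $F(s)$ differ by at most $C\varepsilon_0\rho(\tau)$ in $L^{2,\infty}$. There we apply \eqref{H2} with $q=6/5$, $r=2$, and duality. For $s<t-\tau$ we estimate each integral by \eqref{H1} with $q=5/3$, $r=6$. The result is
\[
\rho(2\tau)\le C\varepsilon_0\,\rho(\tau)+C\tau^{-3/20}.
\]
Consequently $\rho(\tau)\to0$ as $\tau\to\infty$.

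Now let $\xi=\lambda e$ for a time $L/\lambda$, and $\xi=-\mu e$ for a time $L/\mu+O(1)$. Join these phases linearly over intervals of unit length, and choose the $O(1)$ term so that $\bar\xi=0$. Then $\kappa\le3\lambda$ for every large $L$. By \eqref{force} and the relaxation just proved,
\[
T\,\beta\cdot e=L\big(D(\lambda)/\lambda+D(-\mu)/\mu\big)+o(L)\qquad(L\to\infty).
\]
This is positive for large $L$, by \eqref{gap}. The last assertion follows from \eqref{body}, because a nonzero field that is smooth on the unit sphere and homogeneous of degree $-1$ cannot be constant along a direction.
\end{proof}

\section{The High-Frequency Limit}
Let $b=0$. Fix a Lipschitz waveform $\zeta$ of period $1$ and mean zero, and take
\[
\xi(t)=T^{-1/2}\zeta(t/T),\qquad T<1 .
\]
Then $\kappa=\|\zeta\|_\infty+\|\zeta'\|_\infty$ does not depend on $T$, and neither does the Stokes drift $u_S$ in \eqref{h}. Let $\zeta_k$ be the Fourier coefficients of $\zeta$, and let $V_k=(\zeta_k)_j\,h_j|_{\partial\Omega}$. Rayleigh's slip velocity is the smooth tangential field
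\begin{equation}\label{slip}
u_R=-\sum_{k\ne0}\frac1{4\pi|k|}\Big((V_k^*\cdot\nabla_\tau V_k)_\tau+(2+3i\operatorname{sgn}k)\,V_k\Div_\tau V_k^*\Big).
\end{equation}
Here $*$ denotes complex conjugation, $(\cdot)_\tau$ the tangential part, and $\Div_\tau$ the surface divergence.

\begin{theorem}\label{ray}
Let $\kappa\le\varepsilon_0$, with $\varepsilon_0=\varepsilon_0(\Omega)$ small enough. Then the problem
\begin{equation}\label{lim}
-\Delta u_*+u_*\cdot\nabla u_*+\curl u_*\times u_S+\nabla p_*=0,\quad \Div u_*=0\ \ \text{in }\Omega,\qquad u_*=u_R\ \ \text{on }\partial\Omega,
\end{equation}
has a unique solution with $\|u_*\|_{3,\infty}+\|\nabla u_*\|_2\le C\kappa^2$. As $T\to0$, the mean $\bar u$ of the solution of Theorem \ref{main} converges to $u_*$, weakly-$*$ in $L^{3,\infty}(\Omega)$ and strongly in $L^q(\Omega_R)$ for all $q<3$ and all $R$. Moreover, $\N{u-a-\bar u}_2\le C\kappa T^{1/4}$.
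\end{theorem}
\begin{proof}
The weak form of \eqref{lim} is
\[
(\nabla u_*,\nabla\varphi)=(u_*\otimes u_*,\nabla\varphi)+(u_*,[u_S,\varphi]),\qquad\varphi\in\D .
\]
Subtract from $u_*$ a smooth solenoidal extension of $u_R$ with bounded support and size $C\kappa^2$. By \eqref{ineq}, \eqref{drift} and Lemma \ref{dual}, the contraction principle applies in the norm $\|\cdot\|_{3,\infty}+\|\nabla\cdot\|_2$, and gives $u_*$. For $g\in C_0^\infty(\Omega)$, the field $\varphi=\mathcal Sg$ is smooth up to the boundary, with $\nabla^k\varphi=O(|x|^{-1-k})$. Integration by parts shows that $m=u_*$ satisfies
\begin{equation}\label{vw}
(m,g)=(m\otimes m,\nabla\varphi)+(m,[u_S,\varphi])+\int_{\partial\Omega}u_R\cdot\partial_\nu\varphi .
\end{equation}
By Lemma \ref{dual} and \eqref{drift}, two solutions of \eqref{vw} with norm at most $C\kappa$ in $L^{3,\infty}$ satisfy $\|m_1-m_2\|_{3,\infty}\le C\kappa\|m_1-m_2\|_{3,\infty}$, and so coincide.

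Let $v=u-a$ be the fixed point of Section 3. Then $\bar u=\bar v$ and $\|v\|_{\mathscr X}\le C\kappa$, which gives the last assertion. Along a sequence $T_n\to0$, let $\bar v_n\to m$ weakly-$*$ in $L^{3,\infty}$. It suffices to prove that the convergence is strong in $L^2(\Omega_R)$ and that $m$ satisfies \eqref{vw}.

The fields $g_n=(\bar v_n-m)1_{\Omega_R}$ tend to zero weakly in $L^2$. By compactness, $\varphi_n=\mathcal Sg_n$ satisfies $\|\nabla\varphi_n\|_2\to0$, while $\|\nabla^2\varphi_n\|_2$ stays bounded. By interpolation, $\|\nabla\varphi_n\|_{3,1}+\ttt(\varphi_n)\to0$. Hence \eqref{key} gives $(\bar v_n,g_n)\to0$. Since also $(m,g_n)\to0$, we conclude that $\|g_n\|_2\to0$.

Now fix $g\in C_0^\infty(\Omega)$ and $\varphi=\mathcal Sg$. We pass to the limit in $(\bar v,g)=\Lambda(\varphi)$, term by term in \eqref{Lam}. Because $\N{v_\perp}_2\to0$, the term with $v\otimes v$ tends to $(m\otimes m,\nabla\varphi)$, and those with $\ell^p$ tend to zero. By \eqref{CL}, the term with $h$ tends to $(m,[u_S,\varphi])$.

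On $\partial\Omega$ we have $\nabla\varphi=\nu\otimes\partial_\nu\varphi$, and $\partial_\nu\varphi$ is tangential. Also $\ell^b=-\theta_jh_j+O(\kappa\E)$. It follows that
\[
(\nabla\varphi+\nabla\varphi^\top)\ell^b=-\theta_j(h_j\cdot\partial_\nu\varphi)\,\chi\nu+O(\kappa\E)=\nabla\big(\chi\,\Theta_j\,h_j\cdot\partial_\nu\varphi\big)+O(\kappa\E).
\]
Gradients are orthogonal to $v_\perp$. So the terms with $\ell^b$ are $O(\N{v_\perp}_2)$ and tend to zero.

There remains $(\bar N,\varphi)$. In the collar write $x=x'+s\nu(x')$ with $x'\in\partial\Omega$, and put
\[
V=\xi_j(t)h_j(x'),\qquad V^\theta=\theta_j(s,t)h_j(x').
\]
We have $\ell^b=-V^\theta+O(\U\delta\E)$, and the error keeps this order when $\nabla_\tau$ or $\delta\partial_s$ is applied. On $\partial\Omega$,
\[
\partial_\nu(h_j\cdot\nu)=\nu\cdot\curl W_j=\partial_\nu\Psi_j=-\Div_\tau h_j .
\]
From the definition of $Q$ we thus obtain
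\[
Q\cdot\nu=-\int_0^s\Div_\tau(V-V^\theta)\,ds'+O\big(\U s(s+\delta)\big).
\]
Therefore $N=N_0+O(\U^2\delta\E)$ in the collar, where
\[
N_0=-(V-V^\theta)\cdot\nabla_\tau V^\theta-V^\theta\cdot\nabla_\tau V+\partial_sV^\theta\int_0^s\Div_\tau(V-V^\theta)\,ds' .
\]
Since $\varphi=s\,\partial_\nu\varphi(x')+O(s^2)$ and $\U^2\delta^3=\kappa^2\delta$,
\begin{equation}\label{N0}
(\bar N,\varphi)=\int_{\partial\Omega}\partial_\nu\varphi\cdot\int_0^\infty s\,\bar N_0\,ds+O(\delta).
\end{equation}
By Parseval's identity, with $\lambda=\lambda_k$,
\[
\bar N_0=\frac1T\sum_{k\ne0}\Big\{\big(e^{-(\lambda+\lambda^*)s}-e^{-\lambda s}-e^{-\lambda^*s}\big)V_k^*\cdot\nabla_\tau V_k-\lambda e^{-\lambda s}\Big(s-\frac{1-e^{-\lambda^*s}}{\lambda^*}\Big)V_k\Div_\tau V_k^*\Big\}.
\]
We have $\lambda^2=i\omega_k$, $(\lambda+\lambda^*)^2=2|\omega_k|$ and $\lambda/\lambda^*=i\operatorname{sgn}k$. The integrals against $s\,ds$ of the two scalar coefficients are therefore
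\[
\frac1{2|\omega_k|}\qquad\text{and}\qquad-\frac2{\lambda^2}+\frac\lambda{\lambda^*}\Big(\frac1{\lambda^2}-\frac1{2|\omega_k|}\Big)=\frac{2+3i\operatorname{sgn}k}{2|\omega_k|}.
\]
As $T|\omega_k|=2\pi|k|$, the tangential part of $\int_0^\infty s\bar N_0\,ds$ is $-u_R$. By \eqref{N0}, $-(\bar N,\varphi)\to\int_{\partial\Omega}u_R\cdot\partial_\nu\varphi$. Thus $m$ satisfies \eqref{vw}, and $m=u_*$.
\end{proof}

\begin{remark}
For rectilinear motion $u_S=0$, and \eqref{lim} is the ordinary steady Navier--Stokes problem. Take the unit ball and $\xi=\xi_0\cos(\omega t)\,e$, and let $\vartheta$ be the polar angle measured from $e$. Then \eqref{slip} becomes
\[
u_R=-\frac{45}{32}\,\frac{\xi_0^2}{\omega}\,\sin2\vartheta\;e_\vartheta ,
\]
which is the classical value for the sphere \cite{Ri1}.
\end{remark}

\begin{remark}\label{last}
One would like to have the decay in Theorem \ref{far} for data of any size. We have proved this only for the oscillatory part of regular solutions, in Lemma \ref{osc}. For $\xi=0$ and steady $b$, the corresponding statement about the mean is the $|x|^{-1}$ decay of large steady exterior flows, which is an open problem; see \cite{JS}. The same obstacle appears when $b=0$. By Theorem \ref{ray} and the example of the ball, the limiting mean flow can be of order $\kappa^2$, so large $\kappa$ leads formally to \eqref{lim} with large boundary data.
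\end{remark}

\end{document}
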